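\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Robin-Robin method with cross points]{On the mesh-independent convergence of the Robin-Robin domain decomposition method with cross points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Xu and Zhang proved that Lions' Robin-Robin method, with two Robin parameters and a relaxation, converges on two subdomains at a rate independent of the mesh size $h$. We prove this for any fixed number of subdomains in two and three dimensions, with cross points and with no special treatment of them. The subdomains must be visited in an order that has only one local minimum around each cross point (each edge, in three dimensions). Such an order exists for every partition of a simply connected polygon and for box partitions, and without it the uniform error estimate is false. On a checkerboard, a three-color order converges uniformly in $h$, while the red-black order fails on fine meshes for every fixed relaxation parameter.
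\end{abstract}

\maketitle

\noindent{\bf AMS subject classifications.} 65N55, 65N30.

\medskip
\noindent{\bf Keywords.} Finite element, Robin-Robin domain decomposition method, cross points, convergence rate.

\section{Introduction}

Nonoverlapping domain decomposition (DD) methods replace an elliptic problem by a sequence of smaller problems on subdomains. In the method of P.~L. Lions \cite{Lions}, neighboring subdomains exchange Robin data, so the transmission conditions are local. With one Robin parameter the known rate is $1-O(h)$ \cite{DH}, or $1-O(\sqrt h)$ when the parameter is optimized \cite{GHN,XQ}. Chen, Xu and Zhang \cite{CXZ} removed the dependence on $h$ for two subdomains. They used a bounded Robin parameter on one side of the interface, a parameter of size $h^{-1}$ on the other, and a relaxation step.

With more subdomains, the difficulty lies at the cross points. Qin and Xu \cite{QX} obtained the rate $1-O(\sqrt h)$ on a fixed partition. Liu and Xu \cite{LX} and Na and Xu \cite{NX} used two Robin parameters to build preconditioners on red-black partitions. Their condition number bounds contain the factor $(1+\log(H/h))^2$, where $H$ is the subdomain size. Claeys and Parolin \cite{CP} proved an $h$-uniform rate with cross points, using nonlocal impedance and exchange operators. Chaudet-Dumas and Gander \cite{CG} proved geometric convergence of a Dirichlet-Neumann variant for four symmetric subdomains, by treating the even and odd parts of the solution differently. We know of no $h$-independent rate for local Robin conditions on a general partition with cross points.

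Does the theorem of \cite{CXZ} hold on such partitions? We show that the answer depends on the order of the subdomain solves. Group the subdomains into levels $1,\dots,L$, to be solved one after another. If the levels have only one local minimum around each cross point, then the choices
\[
\gamma_1=O(1),\qquad \gamma_2=O(h^{-1}),\qquad \theta_k=1-\varepsilon^{L-k},
\]
with a small fixed $\varepsilon$, give
\[
\Big(\sum_i\|u_i^m-u_h\|_{H^1(\Omega_i)}^2\Big)^{1/2}\le C\rho^m\big(\|f\|_{L^2(\Omega)}+\|g^0\|_{L^2(\Gamma)}\big),
\]
where $C$ and $\rho<1$ do not depend on $h$ (Theorem \ref{main}). Every partition of a simply connected polygon has such an order (Theorem \ref{exist}), and the estimate fails for every other order (Theorem \ref{nec}). The partition is fixed throughout. There is no coarse space, and, unlike the bounds in \cite{NX}, our constants depend on the number of subdomains.

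We now describe the method. Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz polyhedral domain, and consider
\[
-\operatorname{div}(A\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $f\in L^2(\Omega)$ and $A$ is real, symmetric, bounded, measurable and uniformly positive definite. Partition $\Omega$ into Lipschitz polyhedral domains $\Omega_1,\dots,\Omega_N$, and put $\Omega_0=\mathbb R^d\setminus\overline\Omega$. To describe the geometry, fix a triangulation $\mathcal T_0$ of $\Omega$ that resolves the partition. The interface $\Gamma_{ij}=\Gamma_{ji}$ is the union of the closed $(d-1)$-simplices of $\mathcal T_0$ in $\partial\Omega_i\cap\partial\Omega_j$. The indices $i,j$ are neighbors if $\Gamma_{ij}\neq\emptyset$. Let $\Gamma$ be the union of the $\Gamma_{ij}$ with $i,j\ge1$.

Let $\mathcal T_h$ be shape-regular, quasi-uniform triangulations that resolve the partition, with largest diameter $h$. Let $V\subset H^1_0(\Omega)$ be the $P_1$ finite element space and $u_h\in V$ the Galerkin solution. Let $V_i$ be the space of $P_1$ functions on $\Omega_i$ that vanish on $\Gamma_{0i}$. Write $a_i(u,v)=\int_{\Omega_i}A\nabla u\cdot\nabla\bar v$, $a=\sum a_i$, and $\langle u,v\rangle_S=\int_Su\bar v\,ds$. Finally, assign levels $l(i)\in\{1,\dots,L\}$ to the subdomains so that neighbors have different levels, and put $l(0)=0$.

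\begin{definition}[The Robin-Robin DD method]\label{alg}
Let $\gamma_{ij}=\gamma_1$ if $l(i)<l(j)$, and $\gamma_{ij}=\gamma_2$ if $l(i)>l(j)$. Let $g^0_{ij}\in L^2(\Gamma_{ij})$ be given for $1\le l(i)<l(j)$. For $m=0,1,\dots$, do Steps 1 and 2 for $k=1,\dots,L$, and then Step 3.
\begin{enumerate}
\item For each $i$ of level $k$, find $u_i^m\in V_i$ with
\[
a_i(u_i^m,v)+\sum_{j\ge1}\gamma_{ij}\langle u_i^m,v\rangle_{\Gamma_{ij}}
=(f,v)_{\Omega_i}+\sum_{j\ge1}\langle g_{ij}^m,v\rangle_{\Gamma_{ij}}\quad\forall v\in V_i .
\]
\item For each neighbor $j$ of higher level, put $g_{ji}^m=-g_{ij}^m+(\gamma_1+\gamma_2)u_i^m$.
\item On each interface with $1\le l(i)<l(j)$, put
\[
g_{ij}^{m+1}=\theta_{l(i)}\,g_{ij}^m+(1-\theta_{l(i)})\big(-g_{ji}^m+(\gamma_1+\gamma_2)u_j^m\big).
\]
\end{enumerate}
\end{definition}

For $N=2$ this is the iteration of \cite{CXZ}. Each interface carries its own data, as in the auxiliary variable method of \cite{GS}, and nothing else is done at cross points. Subdomains of one level can be solved in parallel.

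Call $i\ge0$ a \emph{local minimum at $y$} if $y\in\overline\Omega_i$ and $y\notin\Gamma_{ij}$ whenever $l(j)<l(i)$. Our assumptions are the following.
\begin{itemize}
\item[(A1)] At each $y\in\overline\Omega$ there is exactly one local minimum. If $d=3$, the vertices of $\mathcal T_0$ are exempt.
\item[(A2)] $\gamma_1>0$ and $\gamma_2=\kappa/h$, where $\gamma_1$ and $\kappa>0$ are arbitrary but fixed, and $h\le h_0$ for a sufficiently small $h_0$.
\end{itemize}
Around a $(d-2)$-simplex of $\mathcal T_0$, the sets $\Omega_i$ that touch it form a cycle of wedges, one wedge each. Assumption (A1) says that the levels have only one local minimum along every such cycle.

Several ideas below come from elsewhere. Assumption (A1) is a form of the quasi-monotonicity condition of Dryja, Sarkis and Widlund \cite{DSW}, applied to the order instead of the coefficient. Stabilization by parameters of different orders of magnitude goes back to Fisher and Fuller \cite{FF}. We measure the error in $W^{1,p}$ with $p$ slightly above $2$, which rests on an estimate of Meyers type \cite{Me}, \cite[\S8.6]{BS}. Exponents $p>2$ are also used at cross points in \cite{CG}.

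Section 2 derives the error equation, and Section 3 proves the finite element estimates we need. Section 4 proves the main theorem. Section 5 shows that one relaxation parameter is enough on planar rectangular partitions. Section 6 shows when (A1) can be met and that it cannot be dropped.

\section{The error equation}

We allow complex-valued functions. Let $X=V_1\times\dots\times V_N$, and put $v_0=0$ for $v\in X$. Let $v^{(k)}$ equal $v$ on the subdomains of level $k$ and zero elsewhere. On $\Gamma_{ij}$ with $1\le l(i)<l(j)$, put
\[
v^-=v_i,\qquad v^+=v_j,\qquad [v]=v^--v^+,\qquad g^m=g^m_{ij}.
\]
Let $\Sigma_k$ be the union of these interfaces with $l(i)=k$. The sets $\Sigma_{<k}$ and $\Sigma_{\ge k}$ are the corresponding unions of the $\Sigma_n$. Write $\gamma=\gamma_1+\gamma_2$ and $\langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_\Gamma$, and define
\[
P(u,v)=a(u,v)+\gamma_1\langle u^-,[v]\rangle-\gamma_2\langle[u],v^+\rangle,\qquad
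J_k(u,v)=\gamma\langle[u],[v]\rangle_{\Sigma_k}.
\]

Throughout, $2\le p\le5/2$ and $1/p+1/q=1$. We assume (A2), with $\gamma_2\ge\gamma_1$. Positive constants $c,C$ do not depend on $h$ or $p$, while $C_p$ may depend on $p$. We use the norms
\begin{gather*}
\|v\|_{1,s}=\sum_i\|v_i\|_{W^{1,s}(\Omega_i)},\qquad
|\phi|_{s,S}=h^{1/s-1}\|\phi\|_{L^s(S)},\\
\|v\|_{s,h}=\|v\|_{1,s}+|[v]|_{s,\Gamma}.
\end{gather*}
Up to constants, they increase with $s$. By H\"older's inequality and the trace theorem,
\begin{equation}\label{hol}
\gamma_2|\langle\phi,\psi\rangle_S|\le\kappa|\phi|_{p,S}|\psi|_{q,S},\qquad
\|v\|_{L^2(\Omega)}+\|v^\pm\|_{L^2(\Gamma)}\le C\|v\|_{1,q}.
\end{equation}
Hence, if $[u]=0$ outside $S$,
\begin{equation}\label{cont}
|P(u,v)|\le C\|u\|_{p,h}\big(\|v\|_{1,q}+|v^+|_{q,S}\big).
\end{equation}
The usual compactness argument in $\prod H^1(\Omega_i)$ gives
\begin{equation}\label{fried}
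\|v\|_{1,2}^2\le C\big(a(v,v)+\|[v]\|_{L^2(\Gamma)}^2\big)\qquad\forall v\in X.
\end{equation}

Put $X_k=\{v\in X:[v]=0\text{ on }\Sigma_{\ge k}\}$, so that $V=X_1\subset\dots\subset X_L=X$. For fixed $k$, split
\begin{equation}\label{blocks}
X_k=Z_1\oplus\dots\oplus Z_k,
\end{equation}
where $Z_n$, $n<k$, consists of the functions supported on level $n$, and $Z_k$ of those supported on the levels $\ge k$. If $v\in Z_n$, then $P(u,v)$ depends only on the components of $u$ in $Z_1,\dots,Z_n$. For $w,v\in Z_n$,
\begin{equation}\label{diag}
P(w,v)=a(w,v)+\gamma_2\langle[w],[v]\rangle_{\Sigma_{<n}}+\gamma_1\langle[w],[v]\rangle_{\Sigma_n}.
\end{equation}
By \eqref{fried}, this form is coercive on $Z_n$ for the norm $\|v\|_{1,2}+|[v]|_{2,\Sigma_{<n}}$. So $P$ is block triangular and nondegenerate on each $X_k$. We may therefore define $Q_k:X\to X_k$ and $H_k:X\to X$ by
\[
P(Q_ku,v)=P(u,v)\quad\forall v\in X_k,\qquad P(H_ku,v)=J_k(u,v)\quad\forall v\in X.
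\]
Since $J_k$ vanishes when either argument lies in $X_k$, we have
\begin{equation}\label{QH}
Q_kQ_n=Q_{\min(k,n)},\qquad H_kQ_k=Q_kH_k=0 .
\end{equation}
In particular, all $Q_k$ and $H_k$ preserve the space
\[
Y=\ker Q_1=\{u\in X:\ a(u,v)=\gamma_2\langle[u],v\rangle\ \ \forall v\in V\}.
\]

\begin{lemma}\label{err}
The iterates satisfy
\begin{equation}\label{primal}
P(u^m,v)=(f,v)+\langle g^m,[v]\rangle\qquad\forall v\in X.
\end{equation}
The errors $e^m=u^m-u_h$ lie in $Y$, and
\[
e^{m+1}=\mathcal Re^m,\qquad \mathcal R=I-\sum_{k=1}^{L-1}(1-\theta_k)H_k .
\]
\end{lemma}

\begin{proof}
Drop the index $m$. By Step 2, an interface contributes to the equations of Step 1 the terms
\[
\langle\gamma_1u^--g,v^-\rangle\qquad\text{and}\qquad-\langle\gamma_1u^--g+\gamma_2[u],v^+\rangle .
\]
Summing gives \eqref{primal}. For $v\in V$ we get $P(u^m,v)=(f,v)=P(u_h,v)$, so $e^m\in Y$. Step 3 reads $g^{m+1}-g^m=-(1-\theta_k)\gamma[u^m]$ on $\Sigma_k$. Since $[u^m]=[e^m]$, the last claim follows from \eqref{primal}.
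\end{proof}

Every $e\in Y$ occurs as an initial error with $f=0$, because $P(e,\cdot)$ vanishes on $V$ and so has the form $\langle g^0,[\cdot]\rangle$.

\section{Finite element estimates}

We use two standard facts. The first follows from Hoffman's error bound \cite{Ho}: there is $t_0\in(0,1]$ such that
\begin{equation}\label{hoff}
\begin{gathered}
\text{for $t\le t_0$, the closed simplices of $\mathcal T_0$ (of any dimension)}\\
\text{that meet $B(x,t)$ have a common point in $B(x,Ct)$.}
\end{gathered}
\end{equation}
The second is Hardy's inequality. If $\varrho$ is the distance to a finite union of simplices of codimension $n>s$, then $w/\varrho$ is bounded in $L^s$ by the $W^{1,s}$ norm of $w$. This holds on $\mathbb R^d$, and on each $\Omega_i$ by Stein's extension theorem \cite{St}. Below, $t_0$ may be decreased and the dilation factor $\Lambda$ increased a finite number of times.

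Fix $\delta>0$. Give each interface in $\Gamma$ a complex weight $\nu_{ij}$, with $\nu_{ij}=0$ or $|\nu_{ij}|\ge\delta$. Call $\Gamma_{ij}$ \emph{active} if $\nu_{ij}\ne0$ or one of its indices is $0$. For $v\in X$, let $G(v)$ be zero outside $\Omega$ and equal on $K\in\mathcal T_h$ to the constant
\[
G_K(v)=|\nabla v|+h^{-1}\sum_{\tau}|\nu_\tau|^{1/2}\max_\tau|[v]| ,
\]
where $\tau$ runs over the faces of $K$ in $\Gamma$. Put $\|v\|_{s,\nu}=\|v\|_{1,s}+\|G(v)\|_{L^s}$. This is equivalent to $\|v\|_{1,s}+\sum|\nu_{ij}|^{1/2}|[v]|_{s,\Gamma_{ij}}$. Constants in this section may depend on $\delta$, but not otherwise on the weights.

\begin{lemma}\label{poin}
Let $u\in X$, let $B$ be a ball of radius $t\in[h,t_0]$, let $r\in\{1,2d/(d+1)\}$, and put $r^*=dr/(d-r)$. There are constants $c_0,\dots,c_N$ such that $c_i=0$ if $u_i\equiv0$, $c_i=c_j$ if $\Gamma_{ij}$ is active and meets $B$, and
\[
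\sum_i\|u_i-c_i\|_{L^{r^*}(B\cap\Omega_i)}\le C\|G(u)\|_{L^r(\Lambda B)} .
\]
\end{lemma}

\begin{proof}
Only the indices for which $\overline\Omega_i$ meets $B$ matter. Let $m_i$ be the mean of $u_i$ on $2B\cap\Omega_i$. The scaled Sobolev-Poincar\'e and trace inequalities on a Lipschitz domain give
\begin{align*}
\|u_i-m_i\|_{L^{r^*}(2B\cap\Omega_i)}&\le C\|G(u)\|_{L^r(\Lambda B)},\\
\|u_i-m_i\|_{L^1(2B\cap\partial\Omega_i)}&\le C\|G(u)\|_{L^1(\Lambda B)}.
\end{align*}
If $\Gamma_{ij}$ is active and meets $B$, then $\Gamma_{ij}\cap2B$ has area at least $ct^{d-1}$, and the integral of $|u_i-u_j|$ over it is at most $C\|G(u)\|_{L^1(\Lambda B)}$. Thus
\[
|m_i-m_j|\le Ct^{1-d}\|G(u)\|_{L^1(\Lambda B)}\le Ct^{-d/r^*}\|G(u)\|_{L^r(\Lambda B)}.
\]
Group the indices into classes linked by such interfaces. In each class take one of the $m_i$ as the common constant, choosing $0$ if some $u_i$ in the class vanishes identically.
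\end{proof}

\begin{lemma}\label{meyers}
Let $Z\subset X$ be defined by requiring $v=0$ on certain subdomains and $[v]=0$ on certain active interfaces. Let
\[
b(u,v)=\sum_i\mu_ia_i(u,v)+h^{-1}\sum_{i<j}\nu_{ij}\langle[u],[v]\rangle_{\Gamma_{ij}},
\]
where $\delta\le|\mu_i|\le\delta^{-1}$ and all $\mu_i,\nu_{ij}$ lie in a sector with vertex $0$ and opening $\pi-\delta$. There is $p(\delta)>2$ such that, for $2\le p\le p(\delta)$ and $u\in Z$,
\[
\|u\|_{p,\nu}\le C\big(\|u\|_{2,\nu}+M\big),\qquad M=\sup_{0\ne v\in Z}\frac{|b(u,v)|}{\|v\|_{q,\nu}} .
\]
\end{lemma}

\begin{proof}
After multiplying $b$ by a number of modulus one, the sector is symmetric about the positive axis. Share each face integral equally between its two simplices. Then $b=\sum_Kb_K$, with
\[
\re b_K(u,u)\ge c|K|G_K(u)^2,\qquad |b_K(u,v)|\le C|K|G_K(u)G_K(v).
\]
By the Hahn-Banach theorem, there is $F\ge0$, supported in $\overline\Omega$, with $\|F\|_{L^p}\le CM$ and $|b(u,v)|\le\int F(|v|+G(v))$ for all $v\in Z$. Put $G=G(u)$ and $r=2d/(d+1)$, so that $1/r+1/r^*=1$. We claim that every ball $B$ of radius $t\le t_0/4$ satisfies
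\begin{equation}\label{rh}
t^{-d}\int_BG^2\le C\Big(t^{-d}\int_{\Lambda B}G^r\Big)^{2/r}+Ct^{-d}\int_{\Lambda B}F^2 .
\end{equation}

If $t\le h$, this holds because $G$ is constant on each simplex, and a simplex meeting $B$ fills a fixed fraction of $2B$.

Let $t>h$. Take the constants $c_i$ of Lemma \ref{poin} for $4B$. Let $0\le\eta\le1$ equal $1$ on $2B$ and $0$ outside $3B$, with $|\nabla\eta|\le1/t$. Define $v_i=I_h(\eta(u_i-c_i))$, where $I_h$ is nodal interpolation. By the properties of the $c_i$, we have $v\in Z$, and $[v]=I_h(\eta[u])$ on active interfaces. Let $S\subset4B$ be the union of the simplices that meet $3B$. Both $v$ and $G(v)$ vanish outside $S$. On a simplex $K\subset S\cap\overline\Omega_i$, let $\eta_K$ be the value of $\eta$ at the barycenter, and let $W=t^{-1}\max_K|u_i-c_i|$. Since $\eta$ oscillates by at most $h/t$ on $K$,
\[
|v|\le CW,\qquad G_K(v-\eta_Ku)\le C\big(W+(h/t)G\big)\qquad\text{on }K .
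\]
Comparing the lower and upper bounds for $\re b(u,v)$ gives
\[
c\int_S\eta_KG^2\le\int_S\eta_KFG+C\int_S(F+G)\big(W+(h/t)G\big).
\]
By Young's inequality,
\begin{equation}\label{cacc}
\int_BG^2\le C\int_S\big(F^2+W^2+GW+(h/t)G^2\big).
\end{equation}
Lemma \ref{poin}, H\"older's inequality and inverse inequalities give
\begin{gather*}
\|W\|_{L^{r^*}(S)}\le Ct^{-1}\|G\|_{L^r(\Lambda B)},\qquad
\|W\|_{L^2(S)}^2\le Ct\|W\|_{L^{r^*}(S)}^2,\\
h\|G\|_{L^2(S)}^2\le C\|G\|_{L^r(S)}^2 .
\end{gather*}
So each of the last three terms of \eqref{cacc} is at most $Ct^{-1}\|G\|^2_{L^r(\Lambda B)}$. As $2d/r=d+1$, this proves \eqref{rh}.

We now use Gehring's lemma in the form of Giaquinta and Modica \cite[Ch.~V, Prop.~1.1]{Gi}. It states that \eqref{rh}, with $r<2$, implies $\|G\|_{L^p}\le C(\|G\|_{L^2}+\|F\|_{L^p})$ for $2\le p\le p_0$. Here $p_0>2$ and $C$ depend only on $\Omega$, $r$, $t_0$ and the constants in \eqref{rh}. (A covering argument reduces $\Lambda$ to $2$.) Poincar\'e's inequality on each $\Omega_i$ then bounds $\|u\|_{L^p}$.
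\end{proof}

The next lemma is the usual nodal correction of a discontinuous function; cf.\ \cite{KP}.

\begin{lemma}\label{osw}
For $v\in X$ and each $k$ there is $O_kv\in X_k$ such that $y=v-O_kv$ satisfies
\[
\|y\|_{1,q}+|y^\pm|_{q,\Gamma}\le C|[v]|_{q,\Sigma_{\ge k}} .
\]
\end{lemma}

\begin{proof}
At each node $x$, link two indices of level $\ge k$ if their interface contains $x$. In each resulting class, replace all values $v_i(x)$ by one of them. Choose the value $0$ if $x\in\Gamma_{0i}$ for some $i$ in the class. Each change is bounded by the sum of the jumps at $x$ across $\Sigma_{\ge k}$. By scaling, the $q$-th power of the left side is at most $Ch^{d-q}\sum_{x,i}|y_i(x)|^q\le C|[v]|_{q,\Sigma_{\ge k}}^q$.
\end{proof}

Assumption (A1) enters the proof of convergence only through the following extension of Whitney type. Put
\[
N_{s,k}(u)=\sum_{1\le l(i)\le k}\|u_i\|_{W^{1,s}(\Omega_i)}+\sum_{1\le l(i)<l(j)\le k}|[u]|_{s,\Gamma_{ij}} .
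\]

\begin{lemma}\label{ext}
Assume (A1). For $u\in X$, $0\le k\le L$ and $5/3\le s\le5/2$, there is $\tilde u\in V$ with
\[
\|\tilde u\|_{1,s}+\sum_{1\le l(i)\le k}|\tilde u-u_i|_{s,\partial\Omega_i}\le CN_{s,k}(u).
\]
\end{lemma}

\begin{proof}
We may assume $u=0$ on the levels above $k$. Let $U$ be the union of the $\Omega_i$ with $0\le l(i)\le k$. Take $\nu_{ij}=1$ if both levels are at most $k$, and $\nu_{ij}=0$ otherwise. Let $\varrho=1$ if $d=2$, and let $\varrho$ be the distance to the vertices of $\mathcal T_0$ if $d=3$. Put $\Phi=G(u)+|u|/\varrho$. Since $s\le5/2<3$, Hardy's inequality gives $\|\Phi\|_{L^s}\le CN_{s,k}(u)$. We claim that, for $x\in\overline\Omega$ and $t\ge h$,
\begin{equation}\label{osc}
\inf_{\alpha\in\mathbb C}\int_{U\cap B(x,t)}|u-\alpha|\le Ct\int_{B(x,\Lambda t)}\Phi .
\end{equation}

If $t$ exceeds a fixed small constant, take $\alpha=0$. Otherwise, by \eqref{hoff}, all sets $\overline\Omega_i$ that meet $B(x,t)$ contain a common point $y\in B(x,Ct)$. If $d=3$ and $y$ is a vertex, then $\varrho\le Ct$ on $B(x,t)$, and again $\alpha=0$ works. In the remaining case there is exactly one local minimum at $y$. From any index at $y$ we can descend to it through interfaces containing $y$. So the indices of level $\le k$ at $y$ are linked by active interfaces that meet $B(x,Ct)$. Lemma \ref{poin} on this ball, with $r=1$, gives them the same constant, and \eqref{osc} follows.

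For a node $x$, put $t(x)=\dist(x,U)+h$ and $\psi_x(\xi)=(2t(x)-|x-\xi|)_+$, and define
\[
m(x)=\int_Uu\psi_x\Big/\int_U\psi_x .
\]
The denominator is at least $ct(x)^{d+1}$, because $U$ is a finite union of Lipschitz sets. Let $x,x'$ be vertices of a simplex $K$, and let $t=t(x)$. Then $t/2\le t(x')\le2t$ and $|\psi_x-\psi_{x'}|\le3h$. So the two normalized weights are supported in $B(x,5t)$ and differ by at most $Cht^{-d-1}$. By \eqref{osc},
\[
|m(x)-m(x')|\le Ch\inf_K\mathcal M\Phi,
\]
where $\mathcal M$ is the Hardy-Littlewood maximal operator. If $x\in\overline\Omega_i$ with $0\le l(i)\le k$, then $t=h$. An inverse inequality gives, for every $\alpha$,
\[
|m(x)-\alpha|+|u_i(x)-\alpha|\le Ch^{-d}\int_{U\cap B(x,2h)}|u-\alpha| .
\]
Thus $|m(x)-u_i(x)|\le Ch\inf_K\mathcal M\Phi$. For $i=0$ this bounds $m(x)$ at boundary nodes.

Let $\tilde u\in V$ have the values $m(x)$ at the interior nodes. Then $|\nabla\tilde u|\le C\mathcal M\Phi$ in $\Omega$, and $|\tilde u-u|\le Ch\mathcal M\Phi$ in $U\cap\Omega$. The maximal theorem, Friedrichs' inequality and the inverse trace inequality finish the proof.
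\end{proof}

\section{Convergence on general partitions}

In this section (A1) and (A2) hold. Operator norms refer to $\|\cdot\|_{p,h}$.

\subsection{Stability of one sweep}

\begin{lemma}\label{sweep}
There is $p_1>2$ such that, for $2\le p\le p_1$, $1\le k\le L$ and $u\in X_k$,
\[
\|u\|_{p,h}\le CM,\qquad M=\sup_{0\neq v\in X_k}\frac{|P(u,v)|}{\|v\|_{1,q}+|v^+|_{q,\Sigma_{<k}}}.
\]
\end{lemma}

\begin{proof}
We go through the blocks \eqref{blocks} in order. Suppose that $N_{p,n-1}(u)\le CM$, which is trivial for $n=1$. Let $\tilde u$ be the extension from the levels $\le n-1$ given by Lemma \ref{ext}. Let $y$ equal $u$ on those levels and $\tilde u$ on the others. Then $y\in X_n$ and $\|y\|_{p,h}\le CM$. Let $w$ be the component of $u-y$ in $Z_n$. For $v\in Z_n$, triangularity and \eqref{cont} give
\[
|P(w,v)|=|P(u,v)-P(y,v)|\le CM\big(\|v\|_{1,q}+|[v]|_{q,\Sigma_{<n}}\big).
\]
Taking $v=w$ and using the coercivity of \eqref{diag}, we get $\|w\|_{1,2}+|[w]|_{2,\Sigma_{<n}}\le CM$. By \eqref{hol}, the last term of \eqref{diag} is then at most $CM\|v\|_{1,q}$.

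Apply Lemma \ref{meyers} to the other two terms, with $Z=Z_n$ and $\mu_i=1$. Take $\nu=\kappa$ on $\Sigma_{<n}$. On the remaining interfaces take $\nu=0$ if $n<k$, and $\nu=\kappa$ if $n=k$. The result is
\[
\|w\|_{1,p}+|[w]|_{p,\Sigma_{<n}}\le CM.
\]
This gives $N_{p,n}(u)\le CM$ if $n<k$, and the lemma if $n=k$.
\end{proof}

The next lemma separates the fluxes of different interfaces. This is the step that requires $p>2$.

\begin{lemma}\label{flux}
If $2<p\le p_1$, then all $Q_k$ and $H_k$ have norm at most $C_p$ on $Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{sweep} and the definitions of $P$ and $J_k$, it is enough to prove that
\begin{equation}\label{split}
\gamma_2|\langle[u],v^\pm\rangle_{\Gamma_{ij}}|\le C_p\|u\|_{p,h}\|v\|_{1,q}\qquad\forall u\in Y,\ v\in X,
\end{equation}
on each interface. Let $w$ be a bounded $W^{1,q}$ extension of $v_i$, or of $v_j$, to $\mathbb R^d$. Let $d_1$ be the distance to $\Gamma_{ij}$, and $d_2$ the distance to the union of $\partial\Omega$ and all other interfaces. Put $\chi=d_2/(d_1+d_2)$. By \eqref{hoff},
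\[
|\nabla\chi|\le(d_1+d_2)^{-1}\le C/\varrho\quad\text{in }\Omega,
\]
where $\varrho$ is now the distance to the $(d-2)$-simplices of $\mathcal T_0$. Since $q<2$, Hardy's inequality shows that $\chi w\in W_0^{1,q}(\Omega)$, with norm at most $C_p\|v\|_{1,q}$. Its trace is $w$ on $\Gamma_{ij}$ and zero on the other interfaces. Its Scott-Zhang interpolant $\tilde w\in V$ \cite{SZ} satisfies
\[
\|\tilde w\|_{1,q}+|\chi w-\tilde w|_{q,\Gamma}\le C_p\|v\|_{1,q}.
\]
Since $u\in Y$,
\[
\gamma_2\langle[u],w\rangle_{\Gamma_{ij}}=a(u,\tilde w)+\gamma_2\langle[u],\chi w-\tilde w\rangle ,
\]
and \eqref{split} follows from \eqref{hol}.
\end{proof}

\subsection{The operator of one level}

For $1\le k\le L-1$, put $E_k=Q_{k+1}-Q_k$. By \eqref{QH}, these are complementary projections of $Y$, with ranges $Y_k=X_{k+1}\cap\ker Q_k$, and
\begin{equation}\label{zero}
E_iH_kE_j=0\qquad\text{unless }k\le\min(i,j).
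\end{equation}
Let $T_k$ be the restriction of $E_kH_k=Q_{k+1}H_k$ to $Y_k$. Thus
\[
P(T_ku,v)=J_k(u,v)\qquad\forall v\in X_{k+1}.
\]
The operator $T_k$ describes a two-part iteration between level $k$ and the union of all higher levels. We first bound it uniformly in $p$. This uniformity is needed because the range of $p$ in Lemma \ref{res} depends on the bound.

\begin{lemma}\label{upper}
There is $R\ge1$, independent of $h$ and $p\in[2,p_1]$, with $\|T_k\|\le R$.
\end{lemma}

\begin{proof}
Let $u\in Y_k$ and $v\in X_{k+1}$, and put $D=\|v\|_{1,q}+|v^+|_{q,\Sigma_{<k+1}}$. Then $N_{q,k}(v^{(k)})\le CD$. Lemma \ref{ext}, applied to $v^{(k)}$, gives $\tilde v\in V$ with
\[
\|\tilde v\|_{1,q}+|\tilde v|_{q,\Sigma_{<k}}+|\tilde v-v^-|_{q,\Sigma_k}\le CD .
\]
As $u\in Y$ and $[u]=0$ on $\Sigma_{\ge k+1}$,
\[
\gamma_2\langle[u],v^-\rangle_{\Sigma_k}=a(u,\tilde v)-\gamma_2\langle[u],\tilde v\rangle_{\Sigma_{<k}}+\gamma_2\langle[u],v^--\tilde v\rangle_{\Sigma_k}.
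\]
By \eqref{hol}, this expression and $\gamma_2\langle[u],v^+\rangle_{\Sigma_k}$ are both bounded by $C\|u\|_{p,h}D$. Hence $|J_k(u,v)|\le C\|u\|_{p,h}D$. Now apply Lemma \ref{sweep} in $X_{k+1}$.
\end{proof}

To study the resolvent of $T_k$, we symmetrize the eigenvalue problem. Let $Z$ be the space of functions in $X_{k+1}$ that vanish on the levels below $k$. By the triangularity of $P$ on $X_k$, we have $Y_k\subset Z$. For $u,v\in Z$ and $\lambda\ne0$, put $\hat v=v-\bar\lambda v^{(k)}$ and
\[
\beta(u,v)=P(u,v^{(k)})=P(u^{(k)},v^{(k)}).
\]
The form $\beta$ is Hermitian and nonnegative, by \eqref{diag}. Since $J_k(u,v^{(k)})=\gamma\langle[u],v^-\rangle$ on $Z$, we find
\begin{equation}\label{pencil}
\begin{aligned}
B_\lambda(u,v)&:=P(u,\hat v)-\lambda^{-1}J_k(u,\hat v)\\
&\phantom{:}=B(u,v)-\lambda\beta(u,v)-\lambda^{-1}J_k(u,v),
\end{aligned}
\end{equation}
where
\[
B(u,v)=a(u,v)+\gamma_2\langle[u],[v]\rangle+\gamma_1\langle u^-,[v]\rangle+\gamma_1\langle[u],v^-\rangle .
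\]
The form $B$ is Hermitian. For $v=u$, its last two terms are at most $Ch^{1/2}\|u\|_{2,h}^2$ in modulus. By \eqref{fried}, for $h\le h_0$,
\begin{equation}\label{coer}
B(u,u)\ge c\|u\|_{2,h}^2 .
\end{equation}
Neither \eqref{pencil} nor \eqref{coer} uses (A1).

\begin{lemma}\label{res}
There is $p_2\in(2,p_1]$ such that, for $2\le p\le p_2$,
\[
\|(\lambda-T_k)^{-1}\|\le C\qquad\text{whenever }\re\lambda\le0 .
\]
\end{lemma}

\begin{proof}
For $|\lambda|\ge2R$, use the Neumann series. Let $0<|\lambda|\le2R$ and $(\lambda-T_k)u=w$, with $u,w\in Y_k$. Then
\begin{equation}\label{reseq}
B_\lambda(u,v)=\lambda^{-1}P(w,\hat v)=\lambda^{-1}P(w,v-O_kv)-\beta(w,v)\qquad\forall v\in Z,
\end{equation}
because $P(w,\cdot)$ vanishes on $X_k$.

Apart from terms of the form $\gamma_1\langle u^\pm,v^\pm\rangle_S$ with bounded coefficients, $B_\lambda$ is the form $b$ of Lemma \ref{meyers} with the following data:
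\begin{itemize}
\item $\mu_i=1-\lambda$ on level $k$, and $\mu_i=1$ elsewhere;
\item $\nu=\kappa(1-\lambda)$ on the interfaces whose higher side has level $k$;
\item $\nu=\kappa-h\gamma/\lambda$ on $\Sigma_k$, and $\nu=\kappa$ on all other interfaces.
\end{itemize}
These numbers lie in a sector of opening $\pi/2+\arctan(2R)$. So the lemma applies with a $\delta$ that depends only on $\kappa$ and $R$, and we take $p_2=\min(p_1,p(\delta))$. On $\Sigma_k$ we have $\kappa/|\lambda|\le|\nu|\le C/|\lambda|$. By \eqref{cont} and Lemma \ref{osw}, the right side of \eqref{reseq} is therefore bounded by
\[
C\|w\|_{p,h}\big(|\lambda|^{-1}|[v]|_{q,\Sigma_k}+\|v\|_{q,h}\big)\le M\|v\|_{q,\nu},\qquad M=C|\lambda|^{-1/2}\|w\|_{p,h}.
\]

Since $\re\lambda\le0$, \eqref{pencil} and \eqref{coer} give $\re B_\lambda(u,u)\ge c\|u\|_{2,h}^2$. Also by \eqref{pencil},
\[
|\lambda|^{-1}J_k(u,u)\le|B_\lambda(u,u)|+C\|u\|_{2,h}^2 .
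\]
Hence $\|u\|_{2,\nu}^2\le C|B_\lambda(u,u)|$, and so $\|u\|_{2,\nu}\le CM$. By \eqref{hol}, the terms that were set aside are at most $CM\|v\|_{1,q}$. Lemma \ref{meyers} now gives $\|u\|_{p,\nu}\le CM$. Thus $\lambda-T_k$ is invertible, and
\[
\|(\lambda-T_k)^{-1}\|\le C_1|\lambda|^{-1/2}.
\]

It remains to treat small $\lambda$. Let $s=\min(R,(4C_1)^{-2})$. The resolvent at $-s$ has norm at most $1/(4s)$. The Neumann series about $-s$ then bounds the resolvent by $1/(2s)$ on the disc $|\lambda|\le s$.
\end{proof}

\begin{lemma}\label{contr}
For $2\le p\le p_2$, there is a norm $\tn{\cdot}_k$ on $Y_k$, equivalent to $\|\cdot\|_{p,h}$ uniformly in $h$, such that
\[
\tn{(I-\omega T_k)u}_k\le(1-c\omega)\tn u_k\qquad\text{for }0<\omega\le\omega_0,
\]
where $\omega_0>0$ does not depend on $h$.
\end{lemma}

\begin{proof}
By Lemma \ref{res} and the Neumann series, the resolvent is uniformly bounded on a half-plane $\re\lambda\le c_1$, with $0<c_1<1$. Integrate $e^{-t\lambda}(\lambda-T_k)^{-1}$ over the boundary of $\{\re\lambda>c_1,\ |\lambda|<2R\}$. This gives $\|e^{-tT_k}\|\le Ce^{-c_1t}$ for $t\ge0$. Put
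\[
\tn u_k=\sup_{t\ge0}e^{c_1t}\|e^{-tT_k}u\|_{p,h}.
\]
In this norm, $e^{-\omega T_k}$ is bounded by $e^{-c_1\omega}$, and it differs from $I-\omega T_k$ by $O(\omega^2)$.
\end{proof}

\subsection{All levels together}

\begin{theorem}\label{main}
Assume (A1) and (A2). There are $p>2$ and $\varepsilon_0,c>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and
\[
\theta_k=1-\varepsilon^{L-k},\qquad k=1,\dots,L-1,
\]
then the iterates of Definition \ref{alg} satisfy
\begin{equation}\label{rate}
\|u^m-u_h\|_{p,h}\le C\rho^m\|u^0-u_h\|_{p,h}\le C'\rho^m\big(\|f\|_{L^2(\Omega)}+\|g^0\|_{L^2(\Gamma)}\big)
\end{equation}
for all $m\ge0$, where $\rho=1-c\varepsilon^{L-1}$. The numbers $p,\varepsilon_0,c$ do not depend on $h$, and $C,C'$ depend on $\varepsilon$ but not on $h$. In particular, the spectral radius of $\mathcal R$ on $Y$ is at most $\rho$.
\end{theorem}

\begin{proof}
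Fix $p=p_2$, and put $\omega_k=\varepsilon^{L-k}$. Define on $Y$ the norm
\[
\tn u=\sum_{k=1}^{L-1}\varepsilon^{k/2}\tn{E_ku}_k .
\]
By Lemma \ref{flux}, it is equivalent to $\|\cdot\|_{p,h}$ uniformly in $h$, and all operators $E_iH_k$ are uniformly bounded on $Y$. Let $u\in Y_j$. By \eqref{zero},
\begin{align*}
E_j\mathcal Ru&=(I-\omega_jT_j)u-\sum_{k<j}\omega_kE_jH_ku,\\
E_i\mathcal Ru&=-\sum_{k\le\min(i,j)}\omega_kE_iH_ku\qquad(i\ne j).
\end{align*}
For $i\neq j$ we have $\varepsilon^{(i-j)/2}\omega_{\min(i,j)}=\varepsilon^{|i-j|/2}\omega_j$. So Lemma \ref{contr} gives
\[
\tn{\mathcal Ru}\le\Big(1-c\omega_j+C\varepsilon\omega_j+C\omega_j\sum_{i\ne j}\varepsilon^{|i-j|/2}\Big)\tn u ,
\]
with $c,C$ independent of $\varepsilon$. For small $\varepsilon$ the factor is at most $1-c\omega_j/2\le1-c\omega_1/2$. By the triangle inequality, the bound $1-c\omega_1/2$ holds on all of $Y$. With Lemma \ref{err}, this proves the first inequality in \eqref{rate}.

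For the second, apply Lemma \ref{sweep} to $u^0$ with $k=L$ and to $u_h$ with $k=1$, and use \eqref{primal} and \eqref{hol}.
\end{proof}

\begin{rem}
The proof gives no numerical value for $\varepsilon_0$, and the bound on $\rho$ worsens as the number of levels grows. For two subdomains, the explicit rates of \cite{CXZ} are more precise.
\end{rem}

\section{Convergence with one relaxation parameter}

When there are three levels and interfaces join only consecutive ones, the three parameters $\gamma_1,\gamma_2,\theta$ of \cite{CXZ} are enough. The scaling in the proof is the one Young used for consistently ordered matrices \cite{Yo}.

\begin{theorem}\label{one}
Assume (A1) and (A2). Suppose that $L=3$ and that no interface joins level $1$ to level $3$. There are $\omega_*,c>0$, independent of $h$, such that for $\theta_1=\theta_2=\theta\in[1-\omega_*,1)$ the spectral radius of $\mathcal R$ on $Y$ is at most $1-c(1-\theta)$.
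\end{theorem}

\begin{proof}
Let $J=J_1+J_2$, and let $(H_1+H_2)u=\lambda u$ with $0\ne u\in Y$. By Lemma \ref{flux}, $|\lambda|\le R_1$ for a constant $R_1$. Also $\lambda\ne0$, since $J(u,u)=0$ would put $u$ in $V\cap Y=\{0\}$. We show that $\re\lambda>\sigma$ for a constant $\sigma>0$. The theorem then follows from
\[
|1-\omega\lambda|^2\le1-2\omega\sigma+\omega^2R_1^2,\qquad\omega=1-\theta .
\]

Suppose that $\re\lambda\le\sigma\le1/2$, and put $z=1-\lambda$. Define
\[
s_k(u,v)=a(u^{(k)},v^{(k)})+\gamma_1\langle u^-,v^-\rangle_{\Sigma_k}-\gamma_1\langle u^+,v^+\rangle_{\Sigma_{k-1}},
\]
where $\Sigma_0=\Sigma_3=\emptyset$. The equation $P(u,v^{(k)})=\lambda^{-1}J(u,v^{(k)})$ reads
\[
s_k(u,v)=\gamma\lambda^{-1}\big(\langle[u],v^-\rangle_{\Sigma_k}-z\langle[u],v^+\rangle_{\Sigma_{k-1}}\big).
\]
Multiply by $z^{2-k}$ and sum over $k$:
\begin{equation}\label{young}
(zs_1+s_2+z^{-1}s_3+J_1)(u,v)=\lambda^{-1}J(u,v)\qquad\forall v\in X .
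\end{equation}
The left side is bounded by $C\|u\|_{2,h}\|v\|_{2,h}$. Take $v=u-O_1u$. By Lemma \ref{osw}, we get $J(u,u)\le C|\lambda|^2\|u\|_{2,h}^2$, and therefore
\[
\re(\lambda^{-1})J(u,u)\le C\sigma\|u\|_{2,h}^2 .
\]

Now take real parts in \eqref{young} with $v=u$. We have $\re z\ge1-\sigma$ and $c\le\re z^{-1}\le1+2\sigma$. Hence
\[
c\,a(u,u)+J_1(u,u)+\gamma_1\big(\|u^-\|_{L^2(\Gamma)}^2-\|u^+\|_{L^2(\Gamma)}^2\big)\le C\sigma\|u\|_{2,h}^2 .
\]
The last term on the left is at most $Ch^{1/2}\|u\|_{2,h}^2$ in modulus. With \eqref{fried}, this gives
\[
\|u\|_{1,2}^2+J_1(u,u)\le C(\sigma+h^{1/2})\|u\|_{2,h}^2 .
\]
By \eqref{young} and $|\lambda|\le R_1$, the same bound holds for $J(u,u)$, and so for $\|u\|_{2,h}^2$. This is a contradiction when $\sigma$ and $h_0$ are small.
\end{proof}

\section{The order of the subdomains}

\subsection{Existence}

\begin{theorem}\label{exist}
Assumption (A1) holds in each of the following cases.
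\begin{enumerate}
\item $\Omega$ is a simply connected polygon, the partition is arbitrary, and the levels are suitably chosen.
\item At most three of the sets $\overline\Omega_0,\dots,\overline\Omega_N$ contain any given $(d-2)$-simplex of $\mathcal T_0$, and the levels are arbitrary.
\item $\Omega$ is a box, cut by a tensor grid into boxes with indices $(i_1,\dots,i_d)$, and the level of a box is one plus the number of its odd indices.
\end{enumerate}
\end{theorem}

\begin{proof}
A cycle of length at most three has only one local minimum. This proves (2). In case (3), every longer cycle has the levels $n,n+1,n+2,n+1$.

For (1), consider the connected graph on $\{0,\dots,N\}$ whose edges join neighbors. Decompose it into blocks, that is, bridges and maximal $2$-connected subgraphs. The root of a block is its vertex nearest to $0$. By the $st$-numbering theorem \cite{LEC}, each block can be ordered, starting from its root, so that every vertex except the first has an earlier neighbor in the block and every vertex except the last has a later one. List the blocks outward from $0$, and within each block list the vertices other than the root in this order. Let $l(i)$ be the position of $i$ in the list.

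Suppose that $i$ and $j$ are both local minima at $y$, with $l(i)<l(j)$. The indices at $y$ form a cycle of the graph, so they lie in one block. The two neighbors $n,n'$ of $j$ on this cycle have levels above $l(j)$, and $i,n,j,n'$ occur in this cyclic order around $y$. By descending to the first vertex of the block, we join $i$ to $j$ through levels $\le l(j)$. By ascending to the last vertex, we join $n$ to $n'$ through levels $>l(j)$. All the sets $\Omega_0,\dots,\Omega_N$ are connected. So the two paths give two simple closed curves in the plane that cross at $y$ and have no other common point. This contradicts the Jordan curve theorem.
\end{proof}

\begin{corollary}
For every partition of a simply connected polygon into Lipschitz polygons, there are an order and relaxation parameters for which the Robin-Robin DD method converges at a rate independent of $h$. The same holds for box partitions in three dimensions, with at most four levels. For a rectangle cut into $n_1\times n_2$ rectangles, $n_1,n_2\ge2$, three levels and one relaxation parameter give a spectral radius bounded away from $1$ uniformly in $h$.
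\end{corollary}

\begin{rem}
Case (1) does not extend to all polygons. Partition a polygonal annulus by a conforming triangulation, and suppose that (A1) holds. Add the closed triangles to $\overline\Omega_0$ in order of level. By (A1), each new triangle meets the preceding set in a union of its edges, which is connected or empty. So the number of components never decreases. But $\overline\Omega_0$ has two components and the plane has one. Thus no order satisfies (A1) for this partition.
\end{rem}

\subsection{Necessity}

\begin{theorem}\label{nec}
Assume (A2), and suppose that (A1) fails.
\begin{enumerate}
\item For $A=I$, there are fixed $f\in L^2(\Omega)$ and $g^0\in L^2(\Gamma)$ such that $\|u^0-u_h\|_{1,2}\to\infty$ as $h\to0$. So no choice of relaxation parameters gives
\[
\|u^m-u_h\|_{1,2}\le C\rho^m\big(\|f\|_{L^2(\Omega)}+\|g^0\|_{L^2(\Gamma)}\big)\qquad\forall m\ge0
\]
with $C$ independent of $h$.
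\item If $L=2$, then for every fixed $\theta_1\ne1$ the spectral radius of $\mathcal R$ on $Y$ tends to infinity as $h\to0$. (For $\theta_1=1$, $\mathcal R=I$.)
\end{enumerate}
\end{theorem}

\begin{proof}
There are two local minima $i\neq j$, with $l(i)\le l(j)$, at a relative interior point $y$ of a $(d-2)$-simplex. Then $j\ge1$. Let $\chi$ be a smooth function, equal to $1$ near $y$, whose support misses all interfaces between $\Omega_j$ and lower levels, including $\Gamma_{0j}$. We claim that
\begin{equation}\label{noext}
\text{no $u\in H^1(\mathbb R^d)$ equals $0$ on $\Omega_i$ and $\chi$ on $\Omega_j$.}
\end{equation}
Indeed, such a $u$ would take both values $0$ and $1$ on almost every small circle around the simplex near $y$. Then $\int|\nabla u|^2\ge c\int_0^{r_0}dr/r=\infty$.

(1) Let $f=-\Delta\chi$ on $\Omega_j$. Let $g^0=\partial\chi/\partial\mathbf n+\gamma_1\chi$ on the interfaces between $\Omega_j$ and higher levels, where $\mathbf n$ points out of $\Omega_j$. Let both be zero elsewhere. Then $u^0$ vanishes on all other subdomains of level $\le l(j)$, so $u_i^0=0$. Moreover, $u_j^0$ is the Ritz projection of $\chi$ for the form in Step 1. Since $I_h\chi$ vanishes on the lower interfaces, C\'ea's lemma gives $u_j^0\to\chi$ in $H^1(\Omega_j)$.

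Suppose that $\|u^0\|_{1,2}$ is bounded along a sequence $h\to0$, and let $u$ be a weak limit in $\prod H^1(\Omega_n)$. Let $\phi$ be smooth and supported near an interior point of a face of $\Gamma$. Test \eqref{primal} with $I_h\phi$ on the higher side of that face and zero elsewhere. This gives $\gamma_2\langle[u^0],I_h\phi\rangle=O(1)$, so $[u]=0$. Thus $u\in H_0^1(\Omega)$, contrary to \eqref{noext}. Since $u_h$ is bounded in $H^1(\Omega)$, (1) follows.

(2) A subdomain of level $2$ has only lower neighbors, so $l(j)=1$. Use \eqref{pencil} with $k=1$ and $Z=X=Z_1\oplus Z_2$, for real $\lambda$. By \eqref{coer}, there is a fixed $\lambda_0>1$ such that $B(u,u)-\lambda^{-1}J_1(u,u)\ge c\|u\|_{2,h}^2$ for $\lambda\ge\lambda_0$. For these $\lambda$, the Hermitian form $B_\lambda$ is positive definite on $Z_2$. Its Schur complement on $Z_1$ is
\[
S_\lambda(w)=\min_{v\in Z_2}B_\lambda(w+v,w+v),
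\]
and it satisfies
\[
c\min_{v\in Z_2}\|w+v\|_{2,h}^2-\lambda\beta(w,w)\le S_\lambda(w)\le B(w,w)-\lambda\beta(w,w).
\]

Let $w$ equal $I_h\chi$ on $\Omega_j$ and zero elsewhere. Then $\beta(w,w)\le C$. The minimum on the left tends to infinity as $h\to0$, since otherwise a weak limit would contradict \eqref{noext}. So for any fixed $\lambda_1\ge\lambda_0$, we have $S_{\lambda_1}(w)>0$ when $h$ is small. For that $h$, the form $S_\lambda$ is negative definite when $\lambda$ is large. By continuity, $S_\lambda$, and hence $B_\lambda$, is singular for some $\lambda>\lambda_1$. The map $v\mapsto\hat v$ is bijective for $\lambda\ne1$. So a null vector $u$ of $B_\lambda$ satisfies $H_1u=\lambda u$, and it lies in $Y$. Therefore $\mathcal R$ has the eigenvalue $1-(1-\theta_1)\lambda$ with $\lambda>\lambda_1$. As $\lambda_1$ was arbitrary, (2) follows.
\end{proof}

\begin{rem}
Part (2) applies to the red-black order on a checkerboard, while Theorem \ref{one} applies to the three-color order on the same partition. For $L\ge3$, part (1) shows that (A1) is necessary for the uniform estimate \eqref{rate}. We have not proved that it is then also necessary for a uniform bound on the spectral radius alone.
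\end{rem}

\begin{thebibliography}{99}

\bibitem{BS} S. C. Brenner and L. R. Scott, The Mathematical Theory of Finite Element Methods, 3rd ed., Springer, 2008.

\bibitem{CG} B. Chaudet-Dumas and M. J. Gander, Cross-points in the Dirichlet-Neumann method II: a geometrically convergent variant, arXiv:2307.09204.

\bibitem{CXZ} W. Chen, X. Xu and S. Zhang, On the optimal convergence rate of a Robin-Robin domain decomposition method, J. Comput. Math., {\bf 32} (2014), 456--475; arXiv:1112.4327.

\bibitem{CP} X. Claeys and E. Parolin, Robust treatment of cross points in optimized Schwarz methods, arXiv:2003.06657.

\bibitem{DH} J. Douglas and C. S. Huang, An accelerated domain decomposition procedure based on Robin transmission conditions, BIT, {\bf 37} (1997), 678--686.

\bibitem{DSW} M. Dryja, M. Sarkis and O. B. Widlund, Multilevel Schwarz methods for elliptic problems with discontinuous coefficients in three dimensions, Numer. Math., {\bf 72} (1996), 313--348.

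\bibitem{FF} M. E. Fisher and A. T. Fuller, On the stabilization of matrices and the convergence of linear iterative processes, Proc. Cambridge Philos. Soc., {\bf 54} (1958), 417--425.

\bibitem{GHN} M. J. Gander, L. Halpern and F. Nataf, Optimized Schwarz methods, in Twelfth International Conference on Domain Decomposition Methods, Chiba, 2001, 15--28.

\bibitem{GS} M. J. Gander and K. Santugini, Cross-points in domain decomposition methods with a finite element discretization, Electron. Trans. Numer. Anal., {\bf 45} (2016), 219--240.

\bibitem{Gi} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton University Press, 1983.

\bibitem{Ho} A. J. Hoffman, On approximate solutions of systems of linear inequalities, J. Res. Nat. Bur. Standards, {\bf 49} (1952), 263--265.

\bibitem{KP} O. A. Karakashian and F. Pascal, A posteriori error estimates for a discontinuous Galerkin approximation of second-order elliptic problems, SIAM J. Numer. Anal., {\bf 41} (2003), 2374--2399.

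\bibitem{LEC} A. Lempel, S. Even and I. Cederbaum, An algorithm for planarity testing of graphs, in Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 215--232.

\bibitem{Lions} P. L. Lions, On the Schwarz alternating method III: a variant for nonoverlapping subdomains, in Third International Symposium on Domain Decomposition Methods for Partial Differential Equations, SIAM, 1990, 202--223.

\bibitem{LX} Y. Liu and X. Xu, A Robin-type domain decomposition method with red-black partition, SIAM J. Numer. Anal., {\bf 52} (2014), 2381--2399.

\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa, {\bf 17} (1963), 189--206.

\bibitem{NX} X. Na and X. Xu, Domain decomposition methods for elliptic problems with high contrast coefficients revisited, arXiv:2212.12216.

\bibitem{QX} L. Qin and X. Xu, On a parallel Robin-type nonoverlapping domain decomposition method, SIAM J. Numer. Anal., {\bf 44} (2006), 2539--2558.

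\bibitem{SZ} L. R. Scott and S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, Math. Comp., {\bf 54} (1990), 483--493.

\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

\bibitem{XQ} X. Xu and L. Qin, Spectral analysis of Dirichlet-Neumann operators and optimized Schwarz methods with Robin transmission conditions, SIAM J. Numer. Anal., {\bf 47} (2010), 4540--4568.

\bibitem{Yo} D. Young, Iterative methods for solving partial difference equations of elliptic type, Trans. Amer. Math. Soc., {\bf 76} (1954), 92--111.

\end{thebibliography}

\end{document}
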